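# Conformal Invariance versus Finiteness in $\mathcal N=1$ SYM Theories to All Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study when the ultraviolet poles of a conformal $\mathcal N=1$ supersymmetric gauge theory can be cancelled in dimensional reduction. Starting from the standard exact relations for the renormalization group functions, we prove that every one-loop finite theory with a simple gauge group can be made finite to all orders. No non-degeneracy condition is needed. If the corrections to the couplings preserve the flavour symmetry of the one-loop solution, conformal invariance and finiteness are equivalent, and we find all finite choices of the couplings. Without such a restriction the equivalence is false: we give a choice of couplings in an $E_6$ theory which is conformal to all orders and cannot be made finite. For the Leigh–Strassler deformations of $\mathcal N=4$ SYM theory the equivalence holds at any number of colours.

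## 1 Introduction

The $\mathcal N=4$ supersymmetric Yang–Mills (SYM) theory is both conformally invariant and free of ultraviolet divergences. Its marginal deformations [1], especially the $\beta$ deformation with its known supergravity dual [2], raise the question of whether these two properties always come together.

For complex $\beta$ this was disputed. The authors of [3] found that the planar theory is finite only for real $\beta$, whereas conformal invariance was established in [4] for any $\beta$. Kazakov and Bork [5] showed that the poles cancel through four loops if the Yukawa couplings are double series in the gauge coupling and in the regulator $\varepsilon$. They also claimed that any conformal choice of couplings is finite, and conversely. Their calculation was extended to the full Leigh–Strassler deformation in [6].

The known all-order criteria for general $\mathcal N=1$ theories carry a hypothesis. The constructions of [5, 7, 8] solve a linear system at each order and need its one-loop matrix to be non-degenerate. The criterion of [9] needs an isolated and non-degenerate one-loop solution, and it is still used in that form [10]. Jack, Jones and North [11] asked whether a restriction of this kind is necessary, and showed that none is needed to remove the three-loop anomalous dimension. For conformal invariance the general answer is given by the quotient construction of [12], and the resulting theories are classified in [13]. That construction concerns the four-dimensional beta functions and does not address the poles.

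In this paper we obtain the following results.

1. Every one-loop finite theory with a simple gauge group has an all-order finite extension. This includes degenerate solutions and non-diagonal anomalous dimensions (Theorem 1).
2. Under a symmetry condition, conformal invariance and finiteness are equivalent to all orders, and one equation gives all the finite double series (Theorem 2).
3. The unrestricted claim of [5] is false, even when the one-loop matrix of [5] has full rank (Theorem 3).
4. For the Leigh–Strassler theory the $\varepsilon$-dependent terms follow from the conformal curve and one anomalous dimension, through six loops in the planar limit and four loops at finite $N$.

Our main tool is a formal slow manifold, familiar from singular perturbation theory [14]. Its equation is a $d$-dimensional form of the reduction equation of [15]. Anselmi and Halat [16] studied that equation for a running coupling and observed that regularity in $\varepsilon$ of both the bare and the renormalized couplings selects one solution. Lemma 2 below uses the same idea. The positivity in Lemma 3 reflects the moment map structure explained in [12].

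## 2 The General Formalism

### 2.1 Renormalization group equations

Consider an anomaly-free $\mathcal N=1$ theory with a simple gauge group $G$, chiral superfields in a representation $R$ with $T(R)=3C(G)$, and superpotential $\frac16Y^{ijk}\Phi_i\Phi_j\Phi_k$. We absorb a factor $1/4\pi$ into $Y$ and put $a=g^2/16\pi^2$. The flavour group consists of the unitary matrices commuting with $G$. For a matrix $J$, we write $J\cdot Y$ for the sum of its actions on the three indices of $Y$.

We use dimensional reduction in $d=4-2\varepsilon$, minimal subtraction and the background gauge. As in [5], we assume that this regularization can be made consistent in higher orders, and finiteness refers to the renormalization of the couplings and the chiral fields. All series are formal. We take three standard results as input.

**(A) Non-renormalization [17].** With $\Phi_B=\mathcal Z\Phi$,
$$
\frac{dY}{d\ln\mu^2}=-\frac\varepsilon2Y+\frac12\gamma\cdot Y,\qquad \frac{d\mathcal Z}{d\ln\mu^2}=\frac12\mathcal Z\gamma . \tag{1}
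$$
The kinetic factor $Z=\mathcal Z^\dagger\mathcal Z$ fixes $\mathcal Z$ up to a flavour rotation (see [18]), which we choose so that $\gamma$ is hermitian. The matrix $\gamma$ is flavour covariant and independent of $\varepsilon$. Its one-loop term is
$$
P^i_j=\tfrac12Y^{ikl}\bar Y_{jkl}-2aC(R)^i_j . \tag{2}
$$
Its two-loop term vanishes when $P=0$ [11].

**(B) The NSVZ relation [19].** Write $da/d\ln\mu^2=-\varepsilon a+\beta_a$. The NSVZ relation holds in a scheme connected to minimal subtraction by a finite renormalization. In minimal subtraction it therefore reads, at $\varepsilon=0$,
$$
\frac{d}{d\ln\mu^2}\Big[\frac1a+2C(G)\ln a+f(a,Y,\bar Y)\Big]=\frac{2\,{\rm Tr}[C(R)\gamma]}{\dim G}, \tag{3}
$$
where $f$ is a flavour invariant power series. We use only the consequence that $\beta_a/a^2$ is a linear combination of ${\rm Tr}[C(R)\gamma]$, $\gamma\cdot Y$ and its conjugate, with power series coefficients.

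**(C) $a$-maximization [20].** At a zero of the beta functions the superconformal R-symmetry obeys $9\,{\rm Tr}\,\mathcal R^2J={\rm Tr}\,J$ for every non-anomalous flavour symmetry $J$. The matter fermions have $\mathcal R=(2\gamma-1)/3$, so
$$
{\rm Tr}\,J\gamma={\rm Tr}\,J\gamma^2 . \tag{4}
$$
This input is not needed in Sections 3 and 4.

Let $t$ count loops, and put $s=(\mu^2/k^2)^\varepsilon$ and $\tau=st$. We write the running couplings at the scale $k$ as $a=\tau\alpha$ and $Y=\tau^{1/2}y$, and regard $x=(\alpha,y)$ as a real vector. With $\Gamma(\tau,x)=\gamma/\tau$, the running value $X(s)$ of $x$ obeys
$$
\varepsilon\,\partial_sX=-t\,b(st,X),\qquad \varepsilon\,\partial_s\mathcal Z=-\frac t2\,\mathcal Z\,\Gamma(st,X),\qquad \mathcal Z(0)=1, \tag{5}
$$
where
$$
b=(b^\alpha,b^y)=\big(\beta_a/\tau^2,\ \tfrac12\Gamma\cdot y\big).
$$
By (B), $b^\alpha$ is linear in $\Gamma$ with coefficients of order $\tau$. The renormalized couplings are $X(1)$, the bare couplings are $X(0)$, and the field renormalization constant is $\mathcal Z(1)$.

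### 2.2 Definitions and statements

A *family* is a choice of renormalized couplings $X(1)=x(t,\varepsilon)$ as a power series in $t$ and $\varepsilon$, with $\alpha(0,0)>0$. This is the double series of [5, 8].

- A family is *conformal* if $\Gamma(t,x(t,0))=0$.
- It is *finite* if $X(0)$ and $\mathcal Z(1)$ have no poles in $\varepsilon$ at any order in $t$.
- It is *finite loop by loop* if $X(s)$ and $\mathcal Z(s)$ have no poles for any $s$.

The last name refers to the fact that the coefficient of $s^\ell$ is the $\ell$-loop term of the bare expansion. Setting $\varepsilon=0$ in (5) shows that a family which is finite loop by loop is conformal. Finiteness alone allows cancellations between different loop orders, as in [3].

At first order in $t$, each of the three properties requires $P(x_0)=0$, where $x_0=x(0,0)=(\alpha_0,y_0)$. We fix such a point.

**Theorem 1.** *For every solution $x_0$ of $P=0$ with $\alpha_0>0$ there is a series $y_B=y_0+\varepsilon^2y_2+\varepsilon^3y_3+\dots$ such that the bare couplings $(\alpha_0,y_B)$ define a family which is conformal and finite loop by loop.*

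Let $H$ be a group of flavour transformations fixing $y_0$, and let $L_H$ be the space of $H$-invariant couplings. The flow preserves $L_H$. On it, $\Gamma$ takes values in the space $\mathfrak c$ of hermitian matrices commuting with $G$ and $H$. Split this space orthogonally with respect to the trace:
$$
\mathfrak c=\mathfrak n\oplus\mathfrak m,\qquad \mathfrak n=\{J\in\mathfrak c:\ J\cdot y_0=0\}.
$$
We call $H$ *adapted* if $J\cdot y=0$ on all of $L_H$ for every $J\in\mathfrak n$.

The full symmetry group of $y_0$ is always adapted, because it contains $e^{i\theta J}$ for every $J\in\mathfrak n$. Any $H$ with $\mathfrak n=0$ is adapted too. In particular, if $y_0$ has no continuous symmetry, one may take $H$ trivial and place no restriction on the couplings.

**Theorem 2.** *Let $H$ be adapted, and consider families in $L_H$ starting at $x_0$.*

*(a) A series $x(t)$ is conformal if and only if it is the value at $\varepsilon=0$ of a finite family.*

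*(b) Every finite family is finite loop by loop.*

*(c) There are a linear splitting $x=x_0+v+w$ and a power series $\Psi$, determined by eq. (7) below, such that a family is finite if and only if $w=\Psi(t,v,\varepsilon)$.*

### 2.3 Proofs

Let $\Omega=\partial_xb(0,x_0)$. The first two lemmas do not use supersymmetry. They assume only that $b(0,x_0)=0$ and that the space of couplings splits as
$$
\ker\Omega\oplus{\rm im}\,\Omega . \tag{6}
$$
We write $x=x_0+v+w$ with $v\in\ker\Omega$ and $w\in{\rm im}\,\Omega$, and likewise $b=b^v+b^w$. The matrix $\Omega$ is invertible on its image.

**Lemma 1.** *There is a unique power series $\Psi(\tau,v,\varepsilon)$ without constant term whose graph $w=\Psi$ is invariant under the flow, that is,*
$$
b^w-(\partial_v\Psi)\,b^v+\varepsilon\,\partial_\tau\Psi=0\qquad\text{at } x=x_0+v+\Psi. \tag{7}
$$

*Proof.* Let $\Psi_j$ be the part of total degree $j$ in $(\tau,v,\varepsilon)$. The component $b^v$ has no term linear in $x-x_0$. Hence the part of (7) of degree $j$ is
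$$
(\Omega+\varepsilon\,\partial_\tau-\tau\,e\cdot\partial_v)\Psi_j=\text{an expression in }\Psi_1,\dots,\Psi_{j-1},
$$
where $e=\partial_\tau b^v(0,x_0)$. Both differential operators lower $2\deg_v+\deg_\tau$, so their sum is nilpotent on polynomials of degree $j$. It also commutes with $\Omega$. The operator on the left is therefore invertible. ∎

**Lemma 2.** *For a finite family, $X(s)$ lies on the graph of $\Psi$.*

*Proof.* Put $\xi=t/\varepsilon$. Iterating $\partial_sX=-\xi\,b(s\xi\varepsilon,X)$ from $s=1$ gives $X$ as a power series in $\xi$ and $\varepsilon$, with coefficients polynomial in $s$. Its term of order $\varepsilon^0$ is $x_0$, because $b(0,x_0)=0$. We may therefore form
$$
n(s)=w(s)-\Psi(st,v(s),\varepsilon).
$$
By (7), $\partial_sn=-\xi\Lambda n$ with a matrix $\Lambda=\Omega+O(\varepsilon)$.

Suppose that $n\neq0$, and let $\varepsilon^jn_j(s,\xi)$ be its lowest term. Then
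$$
n_j(s,\xi)=e^{(1-s)\xi\Omega}\,n_j(1,\xi).
$$
For a finite family, $n(0)$ and $n(1)$ are both power series in $t=\xi\varepsilon$ and $\varepsilon$. So $n_j(0,\xi)$ and $n_j(1,\xi)$ are polynomials in $\xi$. For large $l$,
$$
(\partial_\xi-\Omega)^l\,n_j(0,\xi)=e^{\xi\Omega}\,\partial_\xi^l\,n_j(1,\xi)=0 .
$$
The operator $\partial_\xi-\Omega$ is invertible on polynomials with values in ${\rm im}\,\Omega$. Hence $n_j=0$, a contradiction. ∎

**Lemma 3.** *If $H$ is adapted, the splitting (6) holds on $L_H$. Moreover, $\Gamma(\tau,x)=0$ if and only if $w=\Psi(\tau,v,0)$.*

*Proof.* Let $\langle y,y'\rangle=\bar y_{ijk}y'^{ijk}$. For hermitian $J$, eq. (2) gives
$$
{\rm Tr}\,JP(x)=\tfrac16\langle y,J\cdot y\rangle-2\alpha\,{\rm Tr}\,JC(R). \tag{8}
$$
At $x_0$ this shows that ${\rm Tr}\,JC(R)=0$ for $J\in\mathfrak n$. Thus $\mathfrak n$ consists of non-anomalous symmetries of every theory in $L_H$. By (A) and (B), the $\mathfrak n$-component of $\Gamma$ drops out of $b$. If $m$ denotes the $\mathfrak m$-component, we have
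$$
b=S(\tau,x)\,m,\qquad S_0J\equiv S(0,x_0)J=(0,\tfrac12J\cdot y_0), \tag{9}
$$
where $S$ is a power series.

Put $D=\partial_xm(0,x_0)$, so that $\Omega=S_0D$. Differentiating (8), we find that the operator $K=DS_0$ on $\mathfrak m$ satisfies
$$
{\rm Tr}\,[J'\,K(J)]=\tfrac16\,{\rm Re}\,\langle J'\cdot y_0,\,J\cdot y_0\rangle . \tag{10}
$$
This form is positive definite by the definition of $\mathfrak m$, so $K$ is invertible. It follows that ${\rm im}\,\Omega={\rm im}\,S_0$ and $\ker\Omega=\ker D$, and that these spaces are complementary.

At $\varepsilon=0$, eq. (7) becomes
$$
\big(S^w-(\partial_v\Psi)S^v\big)\,m=0 .
$$
At the origin the bracket equals the isomorphism $S_0:\mathfrak m\to{\rm im}\,\Omega$. Hence $m=0$ on the graph. Since $D$ is invertible on ${\rm im}\,\Omega$, the equation $m=0$ has no other solution for $w$.

It remains to show that the $\mathfrak n$-component vanishes on the graph. Restrict to the curve $v=\tau v_1$, with $v_1$ any constant vector. On this curve the beta functions vanish and $\gamma\in\mathfrak n$. Suppose that $\gamma\ne0$, with lowest term $\tau^l\gamma_l$, $l\ge1$. Taking $J=\gamma_l$ in (4) gives ${\rm Tr}\,\gamma_l^2=0$ at order $\tau^l$, which is impossible for a nonzero hermitian matrix. As $v_1$ is arbitrary, $\Gamma$ vanishes on the whole graph. ∎

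*Proof of Theorem 2.* By Lemma 3, on the graph of $\Psi$ we have $\Gamma=\varepsilon\tilde\Gamma$ and $b=\varepsilon\tilde b$, where $\tilde\Gamma$ and $\tilde b$ are power series in $(\tau,v,\varepsilon)$. On the graph, eqs. (5) therefore reduce to
$$
\partial_sv=-t\,\tilde b^v(st,v,\varepsilon),\qquad \partial_s\mathcal Z=-\frac t2\,\mathcal Z\,\tilde\Gamma(st,v,\varepsilon). \tag{11}
$$
These equations contain no negative power of $\varepsilon$, and neither do their iterative solutions. So a family on the graph is finite loop by loop. Together with Lemma 2, this proves (b) and (c), and shows that finite families are conformal.

Conversely, let $x(t)$ be conformal. Lemma 3 gives $w(t)=\Psi(t,v(t),0)$. Then $x_0+v(t)+\Psi(t,v(t),\varepsilon)$ is a finite family with the value $x(t)$ at $\varepsilon=0$. ∎

*Proof of Theorem 1.* Let $H$ be the full symmetry group of $y_0$, and solve (11) with $v(0)=0$. The resulting family is finite loop by loop, and its bare couplings are $x_0+\Psi(0,0,\varepsilon)$. By (9), $\Psi$ has no $\alpha$-component.

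The two-loop anomalous dimension vanishes at $x_0$, so $b(\tau,x_0)=\tau^2S_0\gamma_3+O(\tau^3)$. Here $\gamma_3$ is the $\mathfrak m$-component of the three-loop term, known from [11]. Thus $\Psi_1=0$, and at $v=0$
$$
(\Omega+\varepsilon\partial_\tau)\Psi_2=-\tau^2S_0\gamma_3 .
$$
Using $\Omega S_0=S_0K$, we obtain
$$
y_B=y_0-\varepsilon^2\,(K^{-3}\gamma_3)\cdot y_0+O(\varepsilon^3). \tag{12}
$$
This proves the theorem and gives the first correction in any such theory. ∎

## 3 Example: Conformal but Not Finite

We now show that the symmetry condition in Theorem 2 cannot be dropped. Take $G=E_6$ with twelve fields in the $\mathbf{27}$, so that $T(R)=36=3C(G)$. Let $y=h\otimes d$, where $d$ is the cubic invariant normalized by $d^{abc}d_{a'bc}=\delta^a_{a'}$. The nonzero components of the symmetric flavour tensor $h$ are
$$
h^{123}=A,\quad h^{444}=h^{555}=B,\quad h^{jjj}=E\ \ (j\ge6),\quad h^{222}=h^{333}=U,\quad h^{145}=V. \tag{13}
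$$
We make $A,B,E$ real by rephasing the fields. The discrete phase symmetries of (13) distinguish all twelve flavours, so $\Gamma$ is diagonal. Permutations give $\Gamma_2=\Gamma_3$, $\Gamma_4=\Gamma_5$ and $\Gamma_6=\dots=\Gamma_{12}$. Hence the flow preserves the form (13) and the phases of the couplings.

Put $p=A^2$, $r=B^2/2$, $q_+=|V|^2$, $q_-=|U|^2/2$ and $c=2C(\mathbf{27})\alpha$. Then
$$
P_1=p+q_+-c,\quad P_2=p+q_--c,\quad P_4=r+q_+-c,\quad P_6=E^2/2-c. \tag{14}
$$
This linear system in the squared couplings has full rank. We choose $x_0$ to be the solution with $c=1$ and $U=V=0$. It has a $U(1)$ symmetry with charges $(2,-1,-1)$ on the first three flavours. The operators multiplying $U$ and $V$ have charges $-3$ and $2$ and break this symmetry.

**Theorem 3.** *The model (13) has an all-order conformal solution $x(t)$ starting at $x_0$, with $c=1$ and $V=t^2$. No family of this model with $x(t,0)=x(t)$ is finite. Any such family that satisfies the necessary condition of Lemma 2 has in $\ln(Z_1/Z_2)$ the term*
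$$
\frac{22}{5}\,\zeta(3)\,\frac{t^7}{\varepsilon}. \tag{15}
$$

The proof occupies the rest of this section.

### 3.1 The three-loop anomalous dimension

Here $C(R)$ is a multiple of the unit matrix. When $P=0$, so is every gauge term in the three-loop result, eq. (4.1) of [11]. That result becomes
$$
\gamma^{(3)}={\rm const}\cdot\mathbf 1+\tfrac32\zeta(3)M,\qquad M^i_j=Y^{ikl}\bar Y_{kmn}\bar Y_{lrs}Y^{pmr}Y^{qns}\bar Y_{jpq}. \tag{16}
$$
The tensor $M$ is a colour factor $\chi$ times the same contraction $M(h)$ of flavour tensors.

To find $\chi$ we use the Springer relation [21],
$$
(d_{abe}d_{cdf}+d_{ace}d_{bdf}+d_{ade}d_{bcf})\,d^{efg}=\nu\,(d_{abc}\delta^g_d+d_{abd}\delta^g_c+d_{acd}\delta^g_b+d_{bcd}\delta^g_a).
$$
Contraction with $d^{abc}$ gives $3=30\nu$. Contraction with $d^{abh}d^{cdk}$ gives $1+2\chi=4\nu$. So $\chi=-3/10$, and the coefficient of $M(h)$ in (16) is
$$
\vartheta=-\tfrac9{20}\,\zeta(3).
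$$

The diagonal element $M_i$ of $M(h)$ is a sum over $3\times3$ arrays of flavours with $i$ in one corner. Each row contributes a factor $h$ and each column a factor $\bar h$. Equivalently, one sums over all arrays, weighting each by one ninth of the number of its entries equal to $i$.

At $U=V=0$, the twelve Latin squares on $1,2,3$ and the constant array of 4's give
$$
M_1=M_2=4p^3,\qquad M_4=8r^3. \tag{17}
$$
At second order in $U$ and $V$, charge conservation requires one row and one column of type $U$, or one row and one column of type $V$.

- *Type $V$.* Take the row $(145)$. At least one of the columns through 4 and 5 is constant, say $(444)$. The other two rows are then $(444)$, and the column through 5 is $(544)$, which is absent from (13). There is no contribution.
- *Type $U$.* A row $(222)$ and a column $(222)$ can be placed in 9 ways, and the remaining block can be filled with 1's and 3's in 2 ways. Each array has weight $2q_-p^2$ and contains five 2's and two 1's. The arrays with $(333)$ contain equally many 1's and 2's.

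Therefore
$$
M_1-M_2=\tfrac19\cdot18\cdot2q_-p^2\,(2-5)+O(q^2)=-12\,q_-p^2+O(q^2), \tag{18}
$$
where $O(q^2)$ means at least quartic in $U$, $V$ and their conjugates.

### 3.2 The conformal solution

At $U=V=0$ the first three flavours are equivalent. Together with charge conservation this gives, to all orders,
$$
\Gamma_1-\Gamma_2=c_+q_+-c_-q_-+O(q^2),\qquad c_\pm=1+O(\tau), \tag{19}
$$
where $c_\pm$ depend on $\tau,\alpha,A,B,E$.

Set $\tau=t$, $c=1$, $V=t^2$ and $U=t^2\hat U$ with $\hat U$ real. Consider the equations
$$
\Gamma_2=\Gamma_4=\Gamma_6=0,\qquad t^{-4}(\Gamma_1-\Gamma_2)=0.
$$
At $t=0$ they read $A^2=1$ and $B^2=E^2=\hat U^2=2$, with an invertible Jacobian. They therefore have a power series solution. This is the conformal solution $x(t)$.

### 3.3 The surviving pole

By (14), ${\rm im}\,\Omega$ is spanned by the directions $A,B,E$, and $\Omega$ is invertible there. Lemmas 1 and 2 apply. We may thus assume that $X(s)$ lies on the graph, where $A,B,E$ are power series in $\tau,\alpha-\alpha_0,U,V,\varepsilon$ and the conjugates of $U,V$.

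By uniqueness, the graph is $U(1)$ invariant, and at $U=V=0$ it reduces to the graph of the model with the couplings $A,B,E$ alone. Lemma 3 applies to that model with $\mathfrak n=0$. Consequently, on the graph,
$$
\Gamma_i=O(\varepsilon)+\text{terms at least quadratic in }U,V. \tag{20}
$$

Give the monomial $t^l\varepsilon^j$ the weight $l+5j$. At $s=1$ the couplings $U,V$ have weight at least 2, and $\alpha-\alpha_0$ has weight at least 1. Whenever these bounds hold, (20) shows that $t\Gamma_i/\varepsilon$ has non-negative weight. Now $b^U$ and $b^V$ are $U$ and $V$ times linear combinations of the $\Gamma_i$, and $b^\alpha=O(\tau\Gamma)$. So iteration of (5) preserves the bounds for all $s$.

We may therefore substitute
$$
\varepsilon=t^5/z .
$$
All quantities become power series in $t$ whose coefficients are Laurent series in $z$, and distinct monomials remain distinct. From now on $O(t^l)$ refers to this expansion. In particular, $q_\pm=O(t^4)$ and $c=1+O(t)$.

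Up to $O(t^4)$, the couplings $A,B,E$ take their conformal values at $U=V=0$. Eqs. (14), (16) and (17) then give
$$
r/p=1-4\vartheta\tau^2+O(t^3). \tag{21}
$$
To find $c_-/c_+$, evaluate (19) on the solutions of $P=0$, for which $q_+=q_-$. The two-loop term vanishes there, and the three-loop term is given by (18). The shifts of $A,B,E$ from their one-loop values are $O(\tau^2)$ and enter $c_\pm$ only at order $\tau^3$. Hence
$$
c_-/c_+=1+12\vartheta\tau^2+O(t^3). \tag{22}
$$

The logarithmic derivatives of $p$, $r$, $q_+$, $q_-$ with respect to $\ln\mu^2$ are $\gamma_1+2\gamma_2$, $3\gamma_4$, $\gamma_1+2\gamma_4$, $3\gamma_2$. It follows that $q_-^2q_+^3/(p^3r^2)$ is independent of $s$. It also follows that
$$
L=\ln\big[(q_-/q_+)(r/p)^{2/3}\big]
$$
satisfies the exact relations
$$
\varepsilon\,\partial_sL=\tfrac53\,t\,(\Gamma_1-\Gamma_2),\qquad \ln(Z_1/Z_2)=\tfrac35\,[L(0)-L(1)]. \tag{23}
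$$
Inserting (19), (21) and (22), we find
$$
\partial_sL=\eta\,c_+\frac{q_+}{t^4}\Big[1-e^L(1-\sigma s^2t^2)\Big]+O(t^3), \tag{24}
$$
where
$$
\eta=\tfrac53z,\qquad \sigma=-\big(12+\tfrac83\big)\vartheta=\tfrac{33}5\,\zeta(3).
$$

Conformal invariance gives $L(1)=\sigma t^2+O(t^3)$. No $\varepsilon$-dependent term in the family can alter this, since such terms change $U$ and $V$ by a relative amount $O(t^3)$.

Expand $L=\sum t^lL_l$. Eq. (24) and the boundary value give $L_0=L_1=0$. The conserved combination then gives $q_+/t^4=1+O(t)$. At order $t^2$,
$$
\partial_sL_2=-\eta\,(L_2-\sigma s^2),\qquad L_2(1)=\sigma,
$$
with the solution
$$
L_2(s)=\sigma\Big[s^2-\frac{2s}\eta+\frac2{\eta^2}+\Big(\frac2\eta-\frac2{\eta^2}\Big)e^{\eta(1-s)}\Big]. \tag{25}
$$
Thus $L_2(0)-L_2(1)=\sigma(\frac23\eta+\frac14\eta^2+\dots)$. By (23), the coefficient of $t^2z=t^7/\varepsilon$ in $\ln(Z_1/Z_2)$ is $\frac23\sigma=\frac{22}5\zeta(3)$. This proves Theorem 3. ∎

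Eq. (25) shows why the double series fails. To remove the exponential one would need a term $2\sigma t^2/\eta^2$ in $L(1)$. This is a term $\varepsilon^2/t^4$ in the squared couplings, with a negative power of the gauge coupling. The one-loop solutions with fixed $q_+=q_->0$ do have finite extensions by Theorem 1. The obstruction appears when the symmetry breaking is itself of higher order in the gauge coupling.

## 4 Beta Deformed $\mathcal N=4$ SYM Theory in All Loops

Consider the $SU(N)$ theory, $N\ge3$, with the Leigh–Strassler superpotential
$$
W=i\,{\rm Tr}\Big(h_1\Phi_1\Phi_2\Phi_3-h_2\Phi_1\Phi_3\Phi_2+\frac{h_3}3\sum_i\Phi_i^3\Big). \tag{26}
$$
The $\beta$ deformation has $h_1=he^{i\pi\beta}$, $h_2=he^{-i\pi\beta}$ and $h_3=0$.

The couplings (26) form the space $L_H$ for the group $H$ generated by the cyclic permutation and ${\rm diag}(1,e^{2\pi i/3},e^{4\pi i/3})$. This group acts irreducibly on the three flavours, so $\gamma$ is a multiple of the unit matrix and $\mathfrak n=0$. Theorem 2 therefore applies at every one-loop solution, including the $\mathcal N=4$ point. Conformal invariance and finiteness are equivalent to all orders, at finite $N$ and in the planar limit.

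We now find the double series. In this section $a=g^2N/16\pi^2$, and $u$ is defined by writing the one-loop anomalous dimension as $a(u-2)$. In the planar limit $u=\sum_i|h_i|^2/g^2$. The ratios $h_1:h_2:h_3$ do not run, and the remaining flow is
$$
\frac{da}{d\ln\mu^2}=-\varepsilon a+\beta_a,\qquad \frac{du}{d\ln\mu^2}=\beta_u=u\,(3\gamma-\beta_a/a).
$$
A curve $u=\mathcal U(a,\varepsilon)$ is invariant if
$$
(\varepsilon a-\beta_a)\,\partial_a\mathcal U+\beta_u=0 . \tag{27}
$$
After division by $a$, the linear part of this equation is $(6+\varepsilon\partial_a)(\mathcal U-2)$. So it has a unique power series solution with $\mathcal U(0,0)=2$. By Lemma 1 this solution describes the graph of $\Psi$. Hence $u=\mathcal U(a,\varepsilon)$ is necessary and sufficient for finiteness, and the bare relation is $u_B=\mathcal U(0,\varepsilon)$.

Let $u_0(a)=\mathcal U(a,0)$ be the conformal curve, and define
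$$
\omega(a)=\partial_u(\beta_u-u_0'\beta_a)\big|_{u=u_0}=6a+O(a^2),\qquad \mathcal D=\frac a{\omega(a)}\,\partial_a .
$$
The function $\omega$ is the nonzero eigenvalue of the stability matrix on the conformal curve, which is half the anomalous dimension of the Konishi operator [22]. Put $n=\mathcal U-u_0$. Both beta functions vanish at $n=0$, so (27) becomes
$$
(1+\varepsilon\mathcal D)\,\mathcal U=u_0+O(n^2)+O(a^2n\,\partial_an). \tag{28}
$$
Suppose that $u_0-2=O(a^l)$. Then $n$ is divisible by $\varepsilon$ and has total degree at least $l$ in $(a,\varepsilon)$. We obtain
$$
\mathcal U(a,\varepsilon)=\sum_{j\ge0}(-\varepsilon\mathcal D)^j\,u_0(a)+\rho(a,\varepsilon), \tag{29}
$$
where $\rho$ is divisible by $\varepsilon^2$ and has total degree at least $2l$.

Terms of total degree $j$ correspond to $j+1$ loops. The sum in (29) thus gives the term linear in $\varepsilon$ to all orders, and the whole double series through $2l$ loops, in terms of $u_0$ and $\omega$. One has $l=2$ at finite $N$ and $l=3$ in the planar limit [3, 6]. Three consequences follow.

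First, for fixed ratios of the $h_i$, a finite solution independent of $\varepsilon$ exists if and only if $u_0'=0$. In other words, the one-loop condition must be exact. This accounts for the restriction to real $\beta$ in [3], where the couplings did not depend on $\varepsilon$.

Second, the planar $\beta$ deformation has $u_0=2+10\zeta(5)\delta^4a^3+\dots$ [3], with $\delta=2(|h_1|^2-|h_2|^2)/(|h_1|^2+|h_2|^2)$. Eq. (29) gives
$$
\mathcal U=2+10\zeta(5)\,\delta^4\Big(a^3-\frac{\varepsilon a^2}2+\frac{\varepsilon^2a}6-\frac{\varepsilon^3}{36}\Big)+\dots \tag{30}
$$
These are the four coefficients of [5], once one allows for the different normalization and the opposite sign of the one-loop coefficient there. The sign amounts to $\varepsilon\to-\varepsilon$.

Third, at finite $N$ write $u_0=2+\kappa a^2+\dots$. Then
$$
\mathcal U=2+\kappa\Big(a^2-\frac{\varepsilon a}3+\frac{\varepsilon^2}{18}\Big)+\dots \tag{31}
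$$
The coefficients are in the ratio $18:-6:1$, whereas eq. (29) of [6] has $18:-2:-1$. The two agree if the relative sign in eq. (26) of [6] is reversed. This is what the relation $d_{33}=-c_{33}$ of [5], between the triple poles of the bare propagator and of the renormalization constant, requires.

## 5 Conclusion

Given the standard relations (A)–(C), one-loop finiteness is sufficient for an $\mathcal N=1$ theory with a simple gauge group to have an all-order finite extension. The non-degeneracy assumed in earlier criteria is unnecessary, because the matrix that has to be inverted is the positive Gram matrix (10) of the broken flavour generators.

Conformal invariance and finiteness coincide when the couplings respect an adapted symmetry group. This covers all Leigh–Strassler deformations and confirms the conclusion of [5] about complex $\beta$ to all orders. The two properties differ in general. The $E_6$ example shows that breaking a continuous symmetry at higher order can preserve conformal invariance and still leave poles which no double series removes.

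Two questions remain open. Outside the setting of Theorem 2, we have derived conformal invariance only from finiteness loop by loop, and not from the weaker notion. For product gauge groups a symmetry of the superpotential can be anomalous under the separate factors, and the proof of Lemma 3 then does not apply.
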